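\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Th}{Theorem}[section]
\newtheorem{lem}[Th]{Lemma}
\newtheorem{cor}[Th]{Corollary}
\renewcommand{\theTh}{\thesection.\Alph{Th}}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sg}{\mathbb S}
\newcommand{\tr}{\mathcal T\mathbb R}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title[Finiteness of characteristic classes]{Grassmannians over the real
tropical hyperfield. Finiteness of characteristic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dequantization turns the field $\R$ into Viro's hyperfield $\tr$. The
infinite Grassmannian $\Gr(r,\tr^\infty)$ has the weak homotopy type of the
MacPhersonian, which is conjectured to be that of $BO(r)$. We prove an upper
bound for its cohomology in every rank and at every prime. Modulo nilpotent
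elements, the mod $p$ cohomology ring is a finitely generated module over the
ring of Stiefel--Whitney or Wu classes, and it has the same Krull dimension as
the cohomology of $BO(r)$. Nilpotence is detected on finitely many elementary
abelian $p$-groups, as it is for the classifying space of a compact Lie group.
The conjecture itself is not settled.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

\subsection{How large is a dequantized Grassmannian?}\label{s1.1}
The real tropical hyperfield $\tr$ of Viro \cite{Viro} is the set $\R$ with
the usual multiplication and a multivalued addition. The sum of $a$ and $b$ is
the summand of larger absolute value, unless $a=-b$, in which case it is the
segment $[-|a|,|a|]$. Viro obtained $\tr$ as a degeneration of $\R$, and
proposed to define tropical varieties by equations over hyperfields.

A basic test for this proposal is given by the Pl\"ucker equations. Baker and
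Bowler \cite{BB} showed that their solutions over hyperfields are matroids of
various kinds. Anderson and Davis \cite{AD2} studied the resulting spaces.
They gave $\tr$ the topology in which the proper open sets are the usual open
subsets of $\R\smallsetminus0$, and we follow them. Then the maps
$a\mapsto\sign(a)|a|^s$ deform $\tr$ to the hyperfield of signs $\Sg$, and the
Grassmannian $\Gr(r,\tr^n)$ to $\Gr(r,\Sg^n)$. The latter is the poset of
oriented matroids known as the MacPhersonian. The direct limit over $n$
classifies matroid bundles, MacPherson's combinatorial substitute for vector
bundles \cite{Mac}, \cite{AD1}.

The MacPhersonian conjecture \cite{MZ} says, in its stable form, that
$$\sign:BO(r)=\Gr(r,\R^\infty)\longrightarrow
\Gr(r,\Sg^\infty)\simeq\Gr(r,\tr^\infty)$$
is a weak homotopy equivalence. It was proved for $r=2$ by Babson \cite{Bab}
and for $r=3$ by Dobbins \cite{Dob}. A published proof for all $r$ turned out
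to be wrong, see \cite{Mnev}. In higher ranks oriented matroids behave badly,
and several neighboring conjectures are false \cite{Liu}, \cite{GK}.

In arbitrary rank the cohomology has been bounded from below: Anderson and
Davis \cite{AD1} proved that $\sign^*$ is a split surjection mod $2$. They
asked whether it has a kernel \cite[Section 7]{AD2}. Elements of the kernel
are called \emph{exotic} characteristic classes. As far as I know, for $r\ge4$
there was no upper bound on the size of the ring. For instance, infinitely
many algebraically independent exotic classes were not excluded.

\subsection{Results}\label{s1.2}
Fix a rank $r\ge2$ and a prime $p$. All cohomology is singular, with
coefficients in $\F_p$. Put
$$\rho=r\quad\text{if }p=2,\qquad\qquad\rho=\lfloor r/2\rfloor\quad\text{if $p$ is odd.}$$
This is the Krull dimension of the polynomial ring $H^*(BO(r))$. A matroid
bundle has an associated spherical fibration. Hence it has Stiefel--Whitney
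classes if $p=2$, and Wu classes if $p$ is odd. We denote these
\emph{classical classes} by $q_1,\dots,q_\rho$.

\begin{Th}\label{main}
The quotient of $H^*(\Gr(r,\tr^\infty))$ by the ideal of nilpotent elements is
a finitely generated module over the polynomial ring $\F_p[q_1,\dots,q_\rho]$.
It is a finitely generated algebra of Krull dimension exactly $\rho$.
\end{Th}

\begin{cor}\label{maincor}
\begin{enumerate}
\item Every characteristic class of rank $r$ matroid bundles is a root of a
monic polynomial with coefficients in $\F_p[q_1,\dots,q_\rho]$.
\item Every class of positive degree has a power that vanishes on all matroid
bundles whose classical classes vanish.
\item The exotic classes form a minimal prime ideal, and each non-zero exotic
class is a zero divisor.
\item For $p=2$, the map $\sign^*$ is an isomorphism if and only if the ring
$H^*(\Gr(r,\tr^\infty))$ has no zero divisors.
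\end{enumerate}
\end{cor}

Behind this stands an analogue of Quillen's theorem \cite{Q} on compact Lie
groups, although no such group is known to govern matroid bundles.

\begin{Th}\label{maindet}
There are finitely many maps $BA_j\to\Gr(r,\tr^\infty)$, with $A_j$ elementary
abelian $p$-groups of rank at most $\rho$, such that a cohomology class is
nilpotent if and only if all its pullbacks are nilpotent.
\end{Th}

The maps come from finite tables of signs, which we call \emph{patterns}.

These theorems fall short of the MacPhersonian conjecture. They leave room for
nilpotent exotic classes, and for finitely many components of the spectrum
besides the classical one.

\subsection{Organization of the paper}\label{s1.3}
Section \ref{s2} recalls matroid bundles. In Section \ref{s3} we define
patterns and state that they detect nilpotence.

The next two sections prove this. In Section \ref{s4} we attach characteristic
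classes to probability measures on a Euclidean space whose random samples
satisfy the Pl\"ucker relations with high probability. In Section \ref{s5} we
show that every oriented matroid, however large, is close to such a measure in
a space of bounded dimension. These measures form a compact set. Their
symmetry groups are compact Lie groups, so Quillen's theorem applies locally.

In Section \ref{s6} an argument of Borsuk--Ulam type bounds the groups that
act effectively on a pattern, and the results above follow. Two elementary
lemmas are proved in the appendices.

\subsection{Acknowledgements}\label{s1.4}
The plan of the proof is modeled on Quillen's \cite{Q}. The approximation in
Section \ref{s5} adapts two ideas from the theory of graph limits: regularity
for bounded Vapnik--Chervonenkis dimension, as used by Lov\'asz and Szegedy
\cite{LS}, and Szegedy's spectral regularity lemma, which preserves symmetries
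\cite{Sz}. Section \ref{s6} rests on the sphere bundles of Anderson and Davis
\cite{AD1} and on the norm construction of Evens \cite{Ev}.

\section{Grassmannians over the hyperfield of signs}\label{s2}

\subsection{Pl\"ucker functions}\label{s2.1}
Let $\Sg=\{-1,0,1\}$ and let $E$ be a finite set. An alternating function
$\chi:E^r\to\Sg$ is a \emph{Pl\"ucker function} if, for any
$a_0,\dots,a_r,b_2,\dots,b_r\in E$, the products
$$(-1)^i\chi(a_0,\dots,\widehat{a_i},\dots,a_r)\,\chi(a_i,b_2,\dots,b_r),
\qquad 0\le i\le r,$$
either all vanish or include both signs. Each of these relations involves at
most $2r$ elements. The pullback of a Pl\"ucker function under any map
$E'\to E$ is a Pl\"ucker function.

A pair $\pm\chi$ of non-zero Pl\"ucker functions is an \emph{oriented matroid}
of rank $r$. We use the standard notions of bases, flats, loops, circuits and
covectors \cite{OM}. In particular, the \emph{cocircuits} are the non-zero
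functions $\pm\chi(I,\cdot)$ with $I\in E^{r-1}$.

\subsection{Topology}\label{s2.2}
For functions with values in $\Sg$, write $\chi\le\chi'$ if $\chi'$ agrees
with $\chi$ wherever $\chi\ne0$. This orders the set $\G(E)$ of rank $r$
oriented matroids on $E$. A subset is open if it is closed under going up. Put
$[n]=\{1,\dots,n\}$ and $\G_n=\G([n])$. Extension by zero embeds $\G_n$ in
$\G_{n+1}$, and the union is $\G=\Gr(r,\Sg^\infty)$. From now on we work with
$\G$ instead of $\Gr(r,\tr^\infty)$.

Let $|P|$ be the order complex of a poset $P$. By McCord's theorem \cite{McC},
the map $|P|\to P$ sending an open simplex to its greatest vertex is a weak
homotopy equivalence. Since the coefficients form a field,
\begin{equation}\label{lim}
H^d(\G)=\varprojlim H^d(|\G_n|).
\end{equation}

\subsection{Matroid bundles}\label{s2.3}
A \emph{matroid bundle} over a space $Z$ is a continuous map $f:Z\to\G(E)$. If
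$f\le g$ pointwise, then $f$ and $g$ are homotopic: take $f$ at time $0$ and
$g$ at all later times.

An injection of $E$ into the positive integers turns $f$ into a map $Z\to\G$.
Its homotopy class does not depend on the injection. Indeed, for two injections
with disjoint images, both maps are dominated by the pullback of $f$ under
$E\sqcup E\to E$; in general, compare both with a third injection. Thus a
class $x\in H^*(\G)$ gives a class $x(f)\in H^*(Z)$. It also follows that $\G$
is connected, because any oriented matroid dominates one with a single basis.

Our bundles will arise as follows. Each $e\in E$ is \emph{present} over an open
set $U_e\subset Z$. The elements present at $z$ carry an oriented matroid of
rank $r$, whose non-zero values persist near $z$. The other elements are
declared to be loops. By the above, \emph{discarding elements or shrinking the
sets $U_e$ does not change $x(f)$, as long as the rank stays equal to $r$.}

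\subsection{The classical classes}\label{s2.4}
Let $f$ be an order-preserving map of a poset $B$ to $\G$. Let $\mathcal E$ be
the set of pairs $(b,X)$, where $X$ is a non-zero covector of $f(b)$, ordered
componentwise. By the Spherical Quasifibration Theorem of \cite{AD1}, the
projection $|\mathcal E|\to|B|$ is a quasifibration. Its fiber over a vertex
is the $(r-1)$-sphere of non-zero covectors.

Let $D$ be the mapping cylinder of the projection, $\dot D=|\mathcal E|$, and
let $U\in H^r(D,\dot D)$ be the Thom class. Write $P^i$ for the Steenrod power
if $p$ is odd, and for $Sq^i$ if $p=2$. Define $q_i\in H^*(|B|)$ by
$$P^iU=q_iU.$$
For odd $p$ this is done on the orientation double cover, and the classes
descend. We have $q_i=0$ for $i>\rho$.

The case $B=\G$ gives the classes $q_i\in H^*(\G)$. By the Comparison Theorem
of \cite{AD1}, the map $\sign$ pulls them back to the corresponding classes of
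the universal vector bundle. These are the elementary symmetric functions of
$t_1^{p-1},\dots,t_\rho^{p-1}$, where the $t_j$ are the usual formal roots.
Hence $\sign^*q_1,\dots,\sign^*q_\rho$ are algebraically independent.

\section{Patterns}\label{s3}

\subsection{Definition}\label{s3.1}
Let $A$ be a finite group. An \emph{$A$-pattern} is a finite $A$-set $\Sigma$,
called the alphabet, with a non-zero function $\chi:\Sigma^r\to\Sg$ such that:
\begin{enumerate}
\item for each $g\in A$, the function $\chi(ga_1,\dots,ga_r)$ equals $\chi$ or
$-\chi$;
\item for each word $a_1\dots a_n$ in $\Sigma$, the alternating function on
$[n]^r$ whose value at $i_1<\dots<i_r$ is $\chi(a_{i_1},\dots,a_{i_r})$ is a
Pl\"ucker function.
\end{enumerate}
It suffices to check (2) for $n=2r$. The function $\chi$ itself need not be
alternating, so the order of the letters matters.

\subsection{Examples}\label{s3.2}
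An oriented matroid with an action of $A$ is an $A$-pattern.

For a pattern which is not alternating, let $A=\Sigma=\{\pm1\}^r$ and
$\chi(a_1,\dots,a_r)=\prod_k(a_k)_k$. The word $a_1\dots a_n$ is realized by
the vectors $v_i\in\R^r$ with $k$th coordinate $(a_i)_k\,t^{ik}$, for large
$t$.

\subsection{Bundles from patterns}\label{s3.3}
Let $\tilde Z\to Z$ be a principal $A$-bundle over a finite complex. A
\emph{list} is a finite sequence of continuous sections of
$\tilde Z\times_A\Sigma$, each defined over an open subset of $Z$. A point of
$\tilde Z$ over $z$ turns the sections defined at $z$ into a word. Up to sign,
the Pl\"ucker function of this word depends only on $z$. If it is non-zero for
every $z$, the list is \emph{spanning}, and defines a matroid bundle.

Spanning lists exist. Cover $Z$ by $\dim Z+1$ open sets, each a disjoint union
of open stars in the barycentric subdivision. Trivialize $\tilde Z$ over each
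of them, and write there the whole alphabet $r$ times. This is the
\emph{standard list}. Its length is $(\dim Z+1)\,r\,|\Sigma|$.

Two spanning lists are both parts of their concatenation, so they define
homotopic maps to $\G$. Applying this to the skeleta of $BA$, we get a map
$BA\to\G$, well defined up to homotopy on each skeleton, and a ring
homomorphism
$$\chi^*:H^*(\G)\to H^*(BA).$$

\begin{Th}\label{detect}
Let $x\in H^d(\G)$. Suppose that $\chi^*x=0$ for every elementary abelian
$p$-group $A$ and every $A$-pattern $\chi$ whose alphabet has at most $r$
orbits. Then $x$ is nilpotent.
\end{Th}

The case $d=0$ holds because $\G$ is connected. In Sections \ref{s4} and
\ref{s5} we fix $d\ge1$ and $x\in H^d(\G)$.

\section{Random configurations}\label{s4}

\subsection{Rounding}\label{s4.1}
Fix a \emph{threshold} $t>0$. The \emph{rounding} of a real number $a$ is
$\sign a$ if $|a|>t$, and $0$ otherwise.

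Let $T$ be an alternating $r$-linear form on $\R^N$. A tuple of vectors
$(v_1,\dots,v_n)$ gives an alternating function $[n]^r\to\Sg$, the rounding of
$T(v_{i_1},\dots,v_{i_r})$. The tuple is \emph{spanning} if this function is
not zero. It is \emph{bad} if this function is not a Pl\"ucker function, or if
some $|T(v_{i_1},\dots,v_{i_r})|$ equals $t$.

Being spanning is an open condition on the form and the vectors, and being bad
is a closed one. Neither depends on the sign of $T$ or on the order of the
vectors. A tuple is bad if and only if it has a bad subtuple of length at most
$2r$.

\subsection{Constants}\label{s4.2}
The following constants depend only on $r$, $p$ and $d$, not on $t$ or $N$.
Put
$$c=\tfrac14(2r)^{-r},\qquad\Delta=3^{2d+3},\qquad\ell=(d+1)r^2p^d.$$
Choose a multiple $k$ of $r$, put $h=\max(\Delta k,\ell)$, and choose
$\theta\in(0,1)$, so that
\begin{equation}\label{const1}
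(1-c)^{k/r}<\frac1{8\Delta^2},\qquad
2r(\Delta k)^{2r}\,2^{h+2}\theta<\frac1{8\Delta^2}.
\end{equation}
By Ramsey's theorem, there is an $L$ such that any coloring of the $r$-element
subsets of $[L]$ in $3^{(rp^d)^r}$ colors is constant on the $r$-element
subsets of some $\ell$-element set. Finally, choose $\eta>0$ with
\begin{equation}\label{const2}
\eta\le\min(c,\theta^2),\qquad 2r(Lrp^d)^{2r}\,\eta<\theta c^L.
\end{equation}

\subsection{Configurations and samples}\label{s4.3}
A \emph{configuration} is a pair $(\nu,T)$, where $\nu$ is a compactly
supported probability measure on $\R^N$ and $T$ is an alternating $r$-form.
Measures carry the weak topology. The configuration is \emph{good} if
$$\nu^r\{|T|>t\}>c\qquad\text{and}\qquad\nu^{2r}\{\text{bad tuples}\}<\eta.$$
This is an open condition. For a tuple $u$ of length $j\le2r$, put
$$\beta(u)=\nu^{2r-j}\{v\mid(u,v)\text{ is bad}\}.$$
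This is an upper semicontinuous function of $(\nu,T,u)$. If $\beta(u)<1$, then
$u$ is not bad. For a good configuration, Markov's inequality gives
\begin{equation}\label{markov}
\nu^j\{u\mid\beta(u)\ge\theta\}<\eta/\theta.
\end{equation}

A \emph{family} over a space $Z$ is a continuous map $z\mapsto(\nu_z,\pm T_z)$
whose values are good configurations, taken up to the sign of the form and
supported in one compact subset of $\R^N$.

A \emph{sample} of a family is a finite collection of continuous maps
$s_e:U_e\to\R^N$, with $U_e$ open in $Z$, such that for each $z$ the tuple
$s(z)$ of the vectors defined at $z$ has the following properties:
\begin{enumerate}
\item[(a)] it is spanning and has at most $h$ entries;
\item[(b)] $\beta_z(u)<\theta$ for each of its subtuples $u$ of length at most
$2r$.
\end{enumerate}
Then $s(z)$ is never bad, so the rounding of $T_z$ on $s(z)$ is a matroid
bundle over $Z$. The reason for asking (b), and not just the absence of bad
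tuples, is the second assertion of the next lemma.

\begin{lem}\label{sample}
A family over a finite complex $Z$ of dimension at most $d+1$ has a sample. Its
vectors may be taken constant, in any compact set $\Omega$ containing all the
supports. Any two samples define homotopic maps $Z\to\G$.
\end{lem}

The proof uses a consequence of the Lov\'asz local lemma, proved in Appendix~1.

\begin{lem}\label{choice}
Let $Z$ and $\Omega$ be as above. Let $F_0\subset Z\times\Omega^k$ and
$F_j\subset Z\times\Omega^j$, $1\le j\le2r$, be closed sets. Suppose that for
every $z$ the fiber of $F_j$ over $z$ has measure at most $\pi_j$ with respect
to the corresponding power of $\nu_z$, and that
$$\pi_0+\sum_{j=1}^{2r}(\Delta k)^j\pi_j<\frac1{4\Delta^2}.$$
Then there are a finite open cover $\{U_i\}$ of $Z$ of multiplicity at most
$\Delta$ and tuples $v^i\in\Omega^k$ with the following property. For every
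$z$, none of the tuples $v^i$ with $z\in U_i$ lies in the fiber of $F_0$ over
$z$, and no $j$ entries taken from different places in these tuples form a
point of the fiber of $F_j$ over $z$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{sample}]
Suppose that at most two samples are given, possibly none. We construct a
further sample compatible with each of them.

By compactness, we can shrink the domains $U_e$ of the given samples to open
sets $U'_e$ with $\overline{U'_e}\subset U_e$, keeping the samples spanning.
Let $F_0$ consist of the pairs $(z,v)$ with $v$ not spanning for $T_z$. For
$j\ge1$, let $F_j$ consist of the pairs $(z,v)$ such that
\begin{itemize}
\item either $\beta_z(v)\ge\theta$,
\item or $(u,v)$ is bad for some tuple $u$ of length at most $2r-j$, formed by
vectors $s_e(z)$ of one given sample with $z\in\overline{U'_e}$.
\end{itemize}
These sets are closed. We may take $\pi_0=(1-c)^{k/r}$. The first alternative
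has probability less than $\theta$, by \eqref{markov} and \eqref{const2}. In the
second there are at most $2\cdot2^h$ choices of $u$ up to order, and each has
probability at most $\beta_z(u)<\theta$. So we may take $\pi_j=2^{h+2}\theta$,
and Lemma \ref{choice} applies by \eqref{const1}.

The entries of the $v^i$, as constant maps on the $U_i$, form a sample. Its
union with a shrunken given sample is nowhere bad. Hence the union defines a
matroid bundle, from which each of the two is obtained by discarding elements.
It remains to apply Section \ref{s2.3}.
\end{proof}

\subsection{Characteristic classes of families}\label{s4.4}
By Lemma \ref{sample}, $x$ assigns a class in $H^d(Z)$ to every family over a
finite complex $Z$ of dimension at most $d+1$. This is natural in $Z$, since a
pullback of a sample is a sample.

In an arbitrary space, each singular $d$-cycle comes from a finite complex of
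dimension at most $d$, and each homology between $d$-cycles comes from one of
dimension at most $d+1$. Therefore the assignment extends uniquely to a natural
class in $H^d(Z)=\operatorname{Hom}(H_d(Z),\F_p)$ for families over any space.
We call it \emph{the class of the family}. It has two further properties.
\begin{enumerate}
\item Homotopic families have the same class. This is naturality applied to
$Z\times[0,1]$.
\item If $\psi:\R^N\to\R^{N'}$ is linear, then families of the form
$(\nu_z,\pm\psi^*T_z)$ and $(\psi_*\nu_z,\pm T_z)$ have the same class. Indeed,
$\psi$ takes a sample of the first to a sample of the second, with the same
matroid bundle.
\end{enumerate}

\subsection{Symmetric configurations}\label{s4.5}
Let $(\nu,T)$ be a good configuration in $\R^m$, and let $K\subset O(m)$ be the
compact Lie group of all isometries preserving $\nu$ and $\pm T$. Let
$V_m(\R^N)$ be the space of linear isometric embeddings $\varphi:\R^m\to\R^N$.
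The formula
$$\varphi\mapsto\bigl(\varphi_*\nu,\ \pm(\varphi^\top)^*T\bigr)$$
defines a family over $V_m(\R^N)/K$. The classes of these families are
compatible as $N$ grows, and give a class $x_K\in H^d(BK)$.

\begin{lem}\label{local}
Under the assumption of Theorem \ref{detect}, the class $x_K$ is nilpotent.
\end{lem}

\begin{proof}
By Quillen's theorem \cite{Q}, a class in $H^*(BK)$ is nilpotent if it
restricts to zero on each elementary abelian $p$-subgroup $A\subset K$. A
monomial of degree $d$ in $H^*(BA)$ involves at most $d$ of the cyclic factors
of $A$. So it suffices to show that $x_K|_A=0$ when $|A|\le p^d$. We do this by
finding a pattern with $x_K|_A=\chi^*x$.

Draw vectors $\omega_{ij}$, $i\in[L]$, $j\in[r]$, independently from $\nu$.
With probability greater than $c^L$, each row
$(\omega_{i1},\dots,\omega_{ir})$ is spanning. Consider all tuples
\begin{equation}\label{twisted}
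u=(g_1\omega_{i_1j_1},\dots,g_n\omega_{i_nj_n}),\qquad n\le2r,\quad g_1,\dots,g_n\in A,
\end{equation}
in which the pairs $(i_1,j_1),\dots,(i_n,j_n)$ are distinct. Since $\nu$ is
$A$-invariant, each such tuple has distribution $\nu^n$. By \eqref{markov} and
\eqref{const2}, the probability that $\beta(u)\ge\theta$ for at least one of
them is less than $c^L$. So we can fix the $\omega_{ij}$ so that all rows are
spanning and all tuples \eqref{twisted} have $\beta(u)<\theta$.

Let $\Sigma=A\times[r]$. For a letter $a=(g,j)$ put $\omega_i(a)=g\omega_{ij}$.
Color a set $\{i_1<\dots<i_r\}$ by the function $\Sigma^r\to\Sg$ which is the
rounding of
$$T\bigl(\omega_{i_1}(a_1),\dots,\omega_{i_r}(a_r)\bigr).$$
By the choice of $L$, there are $\ell$ indices all of whose $r$-element subsets
have the same color $\chi$. Renumber them $1,\dots,\ell$, keeping their order.

This $\chi$ is an $A$-pattern. Condition (1) holds because $A$ preserves
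$\pm T$. Condition (2) holds because $\ell\ge2r$ and no tuple \eqref{twisted}
is bad. To see that $\chi\ne0$, observe that the $r^2$ vectors $\omega_{ij}$
with $i\le r$ carry an oriented matroid in which each row is a basis. By
augmenting an independent set row after row, we find a basis with one vector
from each row.

Now let a finite complex $Z$ of dimension at most $d$ be mapped to
$V_m(\R^N)/A$. The standard list for the induced $A$-bundle has length at most
$\ell$. Its $e$th entry consists of an open set $U_e$, a lift
$\varphi_e:U_e\to V_m(\R^N)$ and a letter $a_e$. Put
$$s_e(z)=\varphi_e(z)\,\omega_e(a_e).$$
If $\varphi$ is any lift of $z$, then $\varphi_e(z)=\varphi g_e$ with
$g_e\in A$, and $s_e(z)=\varphi\,\omega_e(g_ea_e)$. Thus the rounded form on
$s(z)$ is the Pl\"ucker function of the word read from the list. The subtuples
of $s(z)$ of length at most $2r$ are images under $\varphi$ of tuples
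\eqref{twisted}. So $s$ is a sample, and its matroid bundle is that of the
list. Hence $x_K|_A=\chi^*x=0$.
\end{proof}

\section{Large oriented matroids in bounded dimension}\label{s5}

\subsection{Weights}\label{s5.1}
A point of $|\G_n|$ is a convex combination of oriented matroids forming a
chain. Choose their signs so that $\chi_0\le\dots\le\chi_l$. We identify the
point with $\pm W$, where
$$W=\sum_ia_i\chi_i:[n]^r\to[-1,1]$$
and the $a_i$ are its barycentric coordinates. For $0<t<1$, let $W_t$ be the
rounding of $W$ with threshold $t$. Then $W_t=\chi_j$, where $j$ is the
greatest index with $a_j+\dots+a_l>t$. The map $\pm W\mapsto\pm W_t$ is
continuous and is dominated by McCord's map, so the two are homotopic.

Let $\mu_i$ be the distribution of a uniformly chosen element of a uniformly
chosen basis of $\chi_i$. The probability measure $\mu=\sum a_i\mu_i$ on $[n]$
depends continuously on the point of $|\G_n|$.

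\begin{lem}\label{mass}
$\mu^r\{|W|>1/2\}\ge4c$.
\end{lem}

\begin{proof}
Let $W_{1/2}=\chi_j$. Then $a_0+\dots+a_j\ge1/2$. For $i\le j$, each basis of
$\chi_i$ is a basis of $\chi_j$, and so has an element outside any given proper
flat of $\chi_j$. Thus the complement of a proper flat has $\mu$-measure at
least $1/(2r)$. Drawing $r$ elements one after another, we obtain a basis of
$\chi_j$ with probability at least $(2r)^{-r}$.
\end{proof}

\subsection{Few functions suffice}\label{s5.2}
For $I\in[n]^{r-1}$, regard $W(I,\cdot)$ as an element of $L^2(\mu)$.

\begin{lem}\label{vc}
For each $\varepsilon>0$ there is an integer $m_0\ge1$, depending only on
$\varepsilon$ and $r$, with the following property. For any $n$ and $W$, all
the functions $W(I,\cdot)$ lie within distance $\varepsilon$ of one subspace of
$L^2(\mu)$ of dimension at most $m_0$.
\end{lem}

\begin{proof}
Consider the positive parts $X^+$ of the cocircuits of an oriented matroid of
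rank $r$. Any set $Y$ of $r+1$ elements contains a circuit $C$ with
$C^+\ne\varnothing$. Since circuits are orthogonal to cocircuits, no cocircuit
has $X^+\cap Y=C^+$. So the family of sets $X^+$ has Vapnik--Chervonenkis
dimension at most $r$.

By the packing theorem of Dudley and Haussler \cite{Hau}, for any probability
measure and any $\gamma>0$, such a family has a subfamily whose indicator
functions form a $\gamma$-net for it in $L^2$, and whose size is bounded in
terms of $r$ and $\gamma$. A cocircuit $X$ is the difference of the indicator
functions of $X^+$ and $(-X)^+$. Hence all cocircuits lie within $2\gamma$ of a
subspace of bounded dimension.

Finally, $W(I,\cdot)$ differs everywhere by at most $1/s$ from
$\frac1s\sum_{j=1}^{s-1}W_{j/s}(I,\cdot)$, and $W_{j/s}(I,\cdot)$ is zero or a
cocircuit of $W_{j/s}$. Take $s\ge2/\varepsilon$ and $\gamma=\varepsilon/4$,
and add up the $s-1$ subspaces.
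\end{proof}

\subsection{The reduced family}\label{s5.3}
We need a few more choices, all independent of $n$. Put $\eta_1=\eta/4^{r+1}$.
Choose $\delta>0$ and a finite set $\mathcal T$ of more than $1/\eta_1$
thresholds, so that the segments $[t-\delta,t+\delta]$, $t\in\mathcal T$, are
disjoint and lie in $(0,1/4)$. Choose $\varepsilon$ with
$8r\varepsilon^2<\delta^2\eta_1$, and let $m_0$ be given by Lemma \ref{vc}. Put
$\lambda_0=\varepsilon^2/m_0$, and choose a finite set
$\Lambda\subset[\lambda_0/2,\lambda_0]$ of more than $2/\lambda_0$ numbers.

Define an operator $M$ on $L^2(\mu)$ by
$$Mf=\int\langle W(I,\cdot),f\rangle\,W(I,\cdot)\,d\mu^{r-1}(I).$$
It is positive semidefinite, with trace $\|W\|^2\le1$. The map
$f\mapsto(f(e)\sqrt{\mu(e)})_e$ identifies $L^2(\mu)$ with a coordinate
subspace of $\R^n$. Extended by zero, $M$ becomes a symmetric matrix that
depends continuously on the point of $|\G_n|$.

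For $t\in\mathcal T$ and $\lambda\in\Lambda$, let $O(t,\lambda)\subset|\G_n|$
be the open set where
$$\mu^r\{t-\delta\le|W|\le t+\delta\}<\eta_1\quad\text{and}\quad
\lambda\text{ is not an eigenvalue of }M.$$
By the pigeonhole principle these sets cover $|\G_n|$. Fix one of them, and use
the threshold $t$ in the definitions of Section \ref{s4}.

Let $V\subset\R^n$ be the sum of the eigenspaces of $M$ with eigenvalues
greater than $\lambda$, and let $\Pi$ be the orthogonal projection onto $V$.
Then $\Pi$ is continuous on $O(t,\lambda)$, and $m=\dim V\le1/\lambda$.
Identify $e\in[n]$ with a vector of the standard basis. Let $W^\natural$ be the
alternating form on $\R^n$ whose value on $e_1,\dots,e_r\in[n]$ is
$W(e_1,\dots,e_r)\prod_i\sqrt{\mu(e_i)}$. Put
$$\xi(e)=\frac{\Pi e}{\sqrt{\mu(e)}}\quad(\text{for }\mu(e)>0),\qquad
\nu=\xi_*\mu,\qquad T=\Pi^*W^\natural.$$
The Euclidean norm of the tensor $T$ is at most $1$.

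Let $f_1,\dots,f_m\in L^2(\mu)$ be orthonormal eigenfunctions spanning $V$. The
coordinates of $\xi(e)$ in this basis are $f_1(e),\dots,f_m(e)$. Since
$|Mf_i(e)|\le1$, we have $|f_i(e)|\le1/\lambda$, and hence
$$|\xi(e)|\le\lambda^{-3/2}.$$
Because of this bound, $\nu$ depends continuously on $W$ even where some
$\mu(e)$ tends to zero.

The function $W'(e_1,\dots,e_r)=T(\xi(e_1),\dots,\xi(e_r))$ is the orthogonal
projection of $W\in L^2(\mu^r)$ onto $V^{\otimes r}$. By Lemma \ref{vc}, the
eigenvalues of $M$ other than the $m_0$ greatest have sum at most
$\varepsilon^2$. So the eigenvalues less than $\lambda$ have sum at most
$\varepsilon^2+m_0\lambda\le2\varepsilon^2$. This sum is the squared distance
from $W$ to its projection in the last variable. As $W$ is alternating, the
same holds for every variable, and $\|W-W'\|^2\le2r\varepsilon^2$. By
Chebyshev's inequality,
\begin{equation}\label{close}
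\mu^r\{|W-W'|\ge\delta/2\}<\eta_1.
\end{equation}

Call a configuration $(\nu,T)$ \emph{very good} if $\nu^r\{|T|\ge1/4\}\ge2c$
and, with probability at least $1-\eta/2$, a random tuple of length $2r$ is not
bad and has no value of $|T|$ in $(t-\delta/2,t+\delta/2)$. This is a closed
condition, and it implies that the configuration is good.

\begin{lem}\label{reduced}
The pairs $(\nu,\pm T)$ form a family of very good configurations over
$O(t,\lambda)$. Its class is the restriction of $x$.
\end{lem}

\begin{proof}
Regard $W$ as an alternating form on $\R^n$. On $\R^n\oplus\R^n$ take the image
of $\mu$ under $e\mapsto(e,\xi(e))$, and the forms
$$(1-s)\,\mathrm{pr}_1^*W+s\,\mathrm{pr}_2^*T,\qquad0\le s\le1.$$
Their values on the support are those of $(1-s)W+sW'$.

Draw $2r$ elements from $\mu$. There are fewer than $4^r$ subtuples of length
$r$. By \eqref{close} and the definition of $O(t,\lambda)$, with probability at
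least $1-2\cdot4^r\eta_1=1-\eta/2$ all of them satisfy
$\bigl||W|-t\bigr|>\delta$ and $|W-W'|<\delta/2$. In this case the absolute
values of $(1-s)W+sW'$ stay at least $\delta/2$ away from $t$, and its rounding
is a pullback of $W_t$. Together with Lemma \ref{mass} and \eqref{close}, this
shows that all these configurations are very good.

By Section \ref{s4.4}, the families $(\nu,\pm T)$ and $(\mu,\pm W)$ have the
same class. Pull the second one back to a finite complex of dimension at most
$d$. By Lemma \ref{sample}, it has a sample consisting of constant vectors from
$[n]$, indexed by a set $E$. Consider the pullback of $W_t$ under the resulting
map $[n]\sqcup E\to[n]$. Both $W_t$ and the bundle of the sample are obtained
from it by discarding elements and shrinking domains. So the class of the
family is $x(W_t)$, which is the restriction of $x$.
\end{proof}

\subsection{Proof of Theorem \ref{detect}}\label{s5.4}
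Fix $t\in\mathcal T$, $\lambda\in\Lambda$ and an integer $m\le1/\lambda$. Let
$\mathcal C$ be the space of all configurations in $\R^m$ with support in the
ball of radius $\lambda^{-3/2}$ about $0$ and with form of norm at most $1$. It
is compact, metrizable and convex. The group $\Gamma=O(m)\times\{\pm1\}$ acts
on it affinely, the second factor changing the sign of the form. The very good
configurations form a compact invariant subset, contained in the open set of
good ones.

Let $y\in\mathcal C$ be very good. By the tube theorem
\cite[Theorem II.5.4]{Br}, the orbit $\Gamma y$ has an invariant open
neighborhood $\mathcal N_y$ with an equivariant retraction
$\pi_y:\mathcal N_y\to\Gamma y$. Shrink $\mathcal N_y$ so that the segment from
each of its points to the image under $\pi_y$ consists of good configurations.
Finitely many $\mathcal N_y$ cover the set of very good configurations. None of
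these choices involves $n$.

At a point of $O(t,\lambda)$ with $\dim V=m$, an isometry $\varphi:\R^m\to V$
transfers $(\nu,T)$ to a very good configuration $y(\varphi)\in\mathcal C$. Let
$O(t,\lambda,m,y)$ be the open set of points where $\dim V=m$ and
$y(\varphi)\in\mathcal N_y$. This condition depends neither on $\varphi$ nor on
the sign of $T$. By Lemma \ref{reduced}, these sets form a finite open cover of
$|\G_n|$, with an index set independent of $n$.

Let $K$ be the group attached to $y$ in Section \ref{s4.5}. At each point of
$O(t,\lambda,m,y)$, the isometries $\varphi$ for which $\pi_y(y(\varphi))$
equals $y$, up to the sign of the form, make up one $K$-orbit. This gives a
continuous map
$$O(t,\lambda,m,y)\to V_m(\R^n)/K\subset BK.$$
The segments from $y(\varphi)$ to $\pi_y(y(\varphi))$, carried to $\R^n$ by
$\varphi$, do not depend on $\varphi$. They give a homotopy from the family
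$(\nu,\pm T)$ to the pullback of the family of Section \ref{s4.5}. Thus the
restriction of $x$ to $O(t,\lambda,m,y)$ is the pullback of $x_K$.

By Lemma \ref{local}, some power of $x_K$ is zero, and the exponent does not
depend on $n$. Let $N$ be the sum of these exponents over all the indices
$(t,\lambda,m,y)$. A product of classes, one vanishing on each member of a
finite open cover, is zero. Hence $x^N$ vanishes on $|\G_n|$ for every $n$. By
\eqref{lim}, $x^N=0$.\qed

\section{Symmetries of a pattern}\label{s6}

\subsection{Idle elements}\label{s6.1}
Let $A$ be an elementary abelian $p$-group and $(\Sigma,\chi)$ an $A$-pattern.
Call $\sigma\in A$ \emph{idle} if replacing any single argument $a$ of $\chi$ by
$\sigma a$ never changes the value. A pattern is \emph{effective} if only the
identity is idle.

The idle elements form a subgroup $A_0$, and $\chi$ descends to an effective
$A/A_0$-pattern $\bar\chi$ with alphabet $\Sigma/A_0$. A list for $\chi$
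projects to a list for $\bar\chi$ with the same matroid bundle. Therefore
$\chi^*$ factors through $\bar\chi^*$, and \emph{effective patterns suffice in
Theorem \ref{detect}.}

\subsection{The classical classes see every symmetry}\label{s6.2}
We need a fact about covectors. It is proved in Appendix 2.

\begin{lem}\label{cov}
Let $Q_1,\dots,Q_{r-1},R$ be disjoint non-empty sets of elements of an oriented
matroid $\pm\chi$. Suppose that there is a non-zero function $s:R\to\Sg$ with
$$\chi(e_1,\dots,e_{r-1},e)=s(e)\qquad\text{for all }e_i\in Q_i,\ e\in R.$$
Let $X$ be a non-zero covector which, on each $Q_i$, is neither everywhere
positive nor everywhere negative. Then $X|_R=\pm s$.
\end{lem}

\begin{Th}\label{BU}
If $\sigma\in A$ is not idle, then one of the classes
$\chi^*q_1,\dots,\chi^*q_\rho$ has non-zero restriction to the subgroup $G$
generated by $\sigma$.
\end{Th}

\begin{proof}
There are letters $b_1,\dots,b_r$ and an index $j$ such that
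$$s_0=\chi(b_1,\dots,b_j,\dots,b_r)\quad\text{differs from}\quad
s_1=\chi(b_1,\dots,\sigma b_j,\dots,b_r).$$
We may assume $s_0\ne0$: otherwise replace $b_j$ by $\sigma b_j$ and $\sigma$
by $\sigma^{-1}$.

\smallskip\noindent\emph{The bundle.}
Let $\tilde B$ be the set of non-zero sequences $u=(u_0,\dots,u_{rp})$ with
$u_l\in G\sqcup\{0\}$, ordered componentwise with $0$ below each element of
$G$. Then $|\tilde B|$ is the join of $rp+1$ copies of $G$, and $G$ acts on it
freely. Put $B=\tilde B/G$. The map $H^i(BG)\to H^i(|B|)$ is injective for
$i\le rp$.

Over the open set $\{u_l\ne0\}$ the covering has the section $u_l=1$. Form a
list with entries $(i,l,g)$, where $i\in[r]$, $0\le l\le rp$ and $g\in G$,
ordered so that $i$ does not decrease. The entry $(i,l,g)$ is the letter
$gb_i$, placed over $\{u_l\ne0\}$ by means of this section. Read at
$u\in\tilde B$, it carries the letter $u_l^{-1}gb_i$. Put
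$$Q_i(u)=\{(i,l,g)\mid u_l=g\}.$$
Read at $u$, the entries of $Q_i(u)$ carry the letter $b_i$, and those of
$Q_i(u\sigma)$ carry $\sigma b_i$. The list is spanning because $s_0\ne0$.

The matroid bundle of this list is given by an order-preserving map $B\to\G$.
Let $(D,\dot D)$ and $U$ be as in Section \ref{s2.4}. If $p$ is odd, the
spherical fibration is orientable, so $U$ lifts to an integral class. Let
$(\tilde D,\tilde S)$ be the $G$-covering of $(D,\dot D)$ induced by
$\tilde B\to B$. The vertices of $\tilde S$ are the pairs $(u,X)$, where
$u\in\tilde B$ and $X$ is a non-zero covector.

\smallskip\noindent\emph{Coordinates.}
Define $f=(f_1,\dots,f_r):\tilde S\to\R^r$ on vertices by
$$f_i(u,X)=\sum_{e\in Q_i(u)}X(e),$$
and extend it linearly over simplices. Extend it to the mapping cylinder
$\tilde D$ by scaling it down to $0$.

Let $w\in\tilde S$ lie in an open simplex with greatest vertex $(u,X)$. The
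corresponding convex combination $Y$ of covectors is a real vector with sign
vector $X$. The numbers $f_i(w)$ and $f_j(w\sigma)$ are the sums of its entries
over $Q_i(u)$ and $Q_j(u\sigma)$. Suppose that $f_i(w)=0$ for all $i\ne j$.
Then Lemma \ref{cov} applies to the sets $Q_i(u)$, $i\ne j$, and
$R=Q_j(u)\cup Q_j(u\sigma)$. It shows that the signs of $f_j(w)$ and
$f_j(w\sigma)$ form the pair $\pm(s_0,s_1)$. Thus, for $w\in\tilde S$,
\begin{equation}\label{key}
f_i(w)=0\text{ for all }i\ne j\quad\Longrightarrow\quad
f_j(w)\ne0\ \text{ and }\ f_j(w)\ne f_j(w\sigma).
\end{equation}

In particular, $f$ maps $(\tilde D,\tilde S)$ to $(\R^r,\R^r\smallsetminus0)$.
Let $v\in H^r(\tilde D,\tilde S)$ be the pullback of the generator. If $u$ has
just one non-zero coordinate, then the $Q_i(u)$ are single elements forming a
basis, and on the fiber over $u$ the map $f$ restricts covectors to this basis.
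This is a homotopy equivalence of spheres, since a pseudosphere arrangement
subdivides the cells of any essential subarrangement \cite[Chapter 5]{OM}.
Hence $v$ is, up to sign, the pullback of $U$.

\smallskip\noindent\emph{The norm.}
Pull back Steenrod's external $p$th power of $v$ under the equivariant map
$$\tilde D\to\tilde D^G,\qquad w\mapsto(wg)_{g\in G}.$$
As $G$ acts freely on $\tilde D$, we obtain a class
$\operatorname{Nm}v\in H^{rp}(D,\dot D)$. We compute it in two ways, both
using the naturality of the external power.

First, $\operatorname{Nm}v$ is the pullback of an equivariant class of the pair
$((\R^r)^G,(\R^r)^G\smallsetminus0)$ under the map $F(w)=(f(wg))_{g\in G}$.
Deform $F$ equivariantly by adding a constant $a\ge0$ to $f_j$. A zero
$w\in\tilde S$ of the deformed map would have $f_i(w)=0$ for $i\ne j$ and
$f_j(w)=f_j(w\sigma)=-a$, contrary to \eqref{key}. For large $a$ there are no
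zeros on the whole compact space $\tilde D$. Therefore $\operatorname{Nm}v=0$.

Second, $v$ comes from $\pm U$, and the projection $\tilde D\to D$ turns
$w\mapsto(wg)_g$ into the diagonal. So $\pm\operatorname{Nm}v$ is given by the
formula that defines the Steenrod operations \cite[Chapter VII]{SE}. It is a
combination, with coefficients from $H^*(BG)$, of the classes $P^iU$ and, for
odd $p$, their Bocksteins. The coefficient of $P^0U=U$ is a non-zero element
$\tau\in H^{r(p-1)}(BG)$.

If all the classes $\chi^*q_i$, $i\ge1$, vanished on $G$, the only remaining
term would be $\tau U$. It is non-zero by the Thom isomorphism. This
contradicts the first computation.
\end{proof}

\subsection{Effective patterns are small}\label{s6.3}
\begin{Th}\label{small}
For an effective $A$-pattern, $\chi^*$ makes $H^*(BA)$ a finitely generated
module over $\F_p[q_1,\dots,q_\rho]$. In particular, $A$ has rank at most
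$\rho$.
\end{Th}

\begin{proof}
Let $J\subset H^*(\G)$ be the ideal generated by $q_1,\dots,q_\rho$. We check
that $P^aq_i\in J$ for $a,i\ge1$, by induction on $i$. If $a\ge pi$, then
$P^aq_i=0$ for reasons of degree. If $a<pi$, the Adem relation expresses
$P^aP^iU$ through the classes $P^{a+i-j}P^jU$ with $0\le j<i$. By the Cartan
formula, $P^bP^jU\equiv(P^bq_j)U$ modulo $JU$. So the classes with $j<i$ lie in
$JU$, and $P^aq_i\in J$.

Modulo nilpotents, $H^*(BA)$ is the ring of polynomials on the vector space
$A$. The images of the $q_i$ generate in it a homogeneous ideal invariant under
all $P^a$. By a theorem of Serre \cite{Se}, see also \cite{Q}, the zero set of
such an ideal in $A\otimes\overline{\F}_p$ is a finite union of linear
subspaces defined over $\F_p$.

By Theorem \ref{BU}, this zero set contains no non-zero point of $A$. So it is
$\{0\}$, and $H^*(BA)/(\chi^*q_1,\dots,\chi^*q_\rho)$ is finite-dimensional.
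The graded Nakayama lemma gives the first assertion. The second follows by
comparing Krull dimensions.
\end{proof}

\subsection{Proofs of the main results}\label{s6.4}
Consider the effective patterns of elementary abelian $p$-groups whose
alphabets have at most $r$ orbits. By Theorem \ref{small}, such an alphabet has
at most $rp^\rho$ letters. So up to isomorphism there are only finitely many of
these patterns. Call them $\chi_1,\dots,\chi_N$, with groups $A_1,\dots,A_N$.
By Theorem \ref{detect} and Section \ref{s6.1}, the kernel of
$$(\chi_1^*,\dots,\chi_N^*):H^*(\G)\to\prod_{j=1}^NH^*(BA_j)$$
consists of nilpotent elements. This proves Theorem \ref{maindet}.

By Theorem \ref{small}, the target is a finitely generated module over the
Noetherian ring $\F_p[q_1,\dots,q_\rho]$. Hence so is the image, and so is its
quotient, the ring $H^*(\G)$ modulo nilpotents. The $q_i$ are algebraically
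independent in this quotient by Section \ref{s2.4}. This proves Theorem
\ref{main}.

In Corollary \ref{maincor}, statements (1) and (2) hold modulo nilpotents by
Theorem \ref{main}. They become exact after raising to a power.

The image of $\sign^*$ is an integral domain of Krull dimension $\rho$. So the
kernel is a minimal prime ideal. Let $x\ne0$ be exotic, and let
$$x^n+a_1x^{n-1}+\dots+a_n=0$$
be a monic equation of least degree with coefficients in
$\F_p[q_1,\dots,q_\rho]$. Applying $\sign^*$ gives $a_n=0$. Thus $x$
annihilates $x^{n-1}+\dots+a_{n-1}$, which is not zero by minimality. This
proves (3). For $p=2$, the map $\sign^*$ is onto the polynomial ring in the
Stiefel--Whitney classes, and (4) follows from (3).\qed

\subsection{What remains}\label{s6.5}
All exotic classes are nilpotent if and only if each $\chi_j^*$ sends them to
nilpotent classes. This would follow if each of the finitely many maps
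$BA_j\to\G$ came from a linear representation of $A_j$. I do not know whether
this is so for $r\ge4$. The method gives no information about the nilpotent
classes themselves.

\section*{Appendix 1. Proof of Lemma \ref{choice}}

Embed $Z$ in $\R^{2d+3}$. For $\gamma>0$, take the open cubes of side $2\gamma$
centered at the points of $\gamma\Z^{2d+3}$. Each cube meets $\Delta$ cubes,
itself included. Let the $U_i$ be their non-empty intersections with $Z$.
Choose $z_i\in U_i$, and draw the tuples $v^i$ independently from the measures
$\nu_{z_i}^k$.

Let $\mathcal A_i$ be the following event: for some $z\in\overline{U_i}$,
either $(z,v^i)\in F_0$, or, for some $j\ge1$, a point of the fiber of $F_j$
over $z$ is formed by $j$ entries taken from different places in the tuples
$v^l$ with $U_l\cap U_i\ne\varnothing$. It suffices to show that, with positive
probability, none of these events occurs.

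We claim that for small $\gamma$ each $\mathcal A_i$ has probability less than
$1/(4\Delta^2)$. Otherwise there are $\gamma\to0$ and indices $i$ for which
this fails and $z_i$ converges to a point $z$. Since $F_j$ is compact, its
fibers over $\overline{U_i}$ eventually lie in any given closed neighborhood of
its fiber over $z$. The joint distribution of any $j$ of the entries in
question converges weakly to $\nu_z^j$, and that of $v^i$ converges to
$\nu_z^k$. There are at most $(\Delta k)^j$ ways to select $j$ entries. So the
upper limit of the probability of $\mathcal A_i$ is at most
$\pi_0+\sum_j(\Delta k)^j\pi_j$, a contradiction.

The event $\mathcal A_i$ depends on at most $\Delta$ of the tuples, and each
tuple is involved in at most $\Delta$ events. Hence $\mathcal A_i$ is
independent of the collection of all but at most $\Delta^2$ of the events. In
this situation, with all probabilities at most $1/(4\Delta^2)$, the local lemma
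\cite{EL} says that with positive probability no event occurs.\qed

\section*{Appendix 2. Proof of Lemma \ref{cov}}

Fix $a\in R$ with $s(a)\ne0$. It suffices to treat the cases $R=\{a\}$ and
$R=\{a,a'\}$. We treat them in this order, each by induction on $r$. In rank
$1$ the statement is clear.

Let $r\ge2$. Delete the elements outside $Q_1\cup\dots\cup Q_{r-1}\cup R$. A
basis remains, so $X$ remains non-zero. The covector $X$ is a composition of
cocircuits $Y\le X$. Each of them satisfies the assumption on the sets $Q_i$.
If each restricts to $\pm s$ on $R$, then so does $X$. Thus we may assume that
$X$ is a cocircuit.

Suppose that $X(e)=0$ for some $e\in Q_i$. Contract $e$ and delete the rest of
$Q_i$. We get an oriented matroid of rank $r-1$ satisfying the assumptions of
the lemma, and $X$ restricts to a covector of it. This covector is not zero,
since otherwise $X$ would vanish on a basis containing $e$. By induction,
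$X|_R=\pm s$.

Suppose now that $X$ has no zeros in the sets $Q_i$. If $R=\{a,a'\}$, then
$X(a)\ne0$ by the case $R=\{a\}$. So in both cases $X$ has at most one zero.
The zeros of a cocircuit have rank $r-1$. Hence $r=2$ and
$X=\pm\chi(\cdot,e)$ for some $e\in R$. Then $X$ is constant on $Q_1$, and so
it is everywhere positive or everywhere negative there. This contradicts the
assumption.\qed

\end{document}
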